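\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\title{Chaos in Boltzmann's billiard at positive energy:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle of positive energy moves in the potential $V=-\alpha/r-\beta/r^2$, with $\alpha,\beta>0$, and bounces on a straight wall. De Blasi, Takeuchi and Terracini showed that, for small $\beta$, every bi-infinite sequence of non-zero integers is the sequence of winding numbers of a trajectory. We give a short proof of their theorem, in which the unknowns are the angular momenta of the arcs. It uses no calculus of variations and gives an explicit range for $\beta$. It also shows that the topological entropy is infinite for every $\beta>0$.
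\end{abstract}

\section{Introduction}

In 1868, looking for a simple example of ergodic motion, Boltzmann \cite{Boltzmann} considered a particle in the plane which obeys
\begin{equation}\label{eq:motion}
\ddot z=-\nabla V(z),\qquad V(z)=-\frac{\alpha}{|z|}-\frac{\beta}{|z|^2},
\end{equation}
and is reflected elastically by a line that misses the origin. For $\beta=0$ this system is in fact integrable, as Gallavotti and Jauslin discovered \cite{GJ} (see also \cite{Zhao}). When the wall separates the particle from the centre, Felder \cite{Felder} showed that KAM theory applies for small $|\beta|$. Numerical evidence of chaos for larger values of the parameter is given in \cite{PTZ}.

The picture changes if the particle can approach the centre. In this case De Blasi, Takeuchi and Terracini \cite{DTT} constructed a symbolic dynamics at positive energy for all small $\beta>0$. They minimise the Maupertuis functional among paths with given ends and winding number, show that minimisers avoid the centre, the wall and an auxiliary barrier, minimise again over the impact points, and pass to the limit from periodic words. The purpose of this paper is to reach the same theorem by a direct argument.

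Fix $\alpha,\beta,L>0$ and an energy $h=\frac12|\dot z|^2+V(z)>0$. The wall is $\ell=\{y=-L\}$, and the particle moves in $\mathcal P=\{y>-L\}$. Let $X$ be the set of states $(z,v)$ of energy $h$, with $z\in\ell$ and $v_y>0$, whose solution comes back to $\ell$ without collision and meets it transversally at the first return. The billiard map $F$ sends $(z,v)\in X$ to the state just after that reflection; it is injective, by reversibility. The \emph{winding number} of an arc between two consecutive impacts is the index, about the origin, of the loop obtained by closing the arc with a segment of $\ell$.

\begin{defi}
Let $\mathcal S$ be a countable discrete set, give $\mathcal S^\Z$ the product topology, and let $\sigma((s_i)_i)=(s_{i+1})_i$ be the Bernoulli shift. Given $X'\subset X$ with $F(X')=X'$, a \emph{semi-conjugacy} from $F|_{X'}$ to $\sigma$ is a continuous surjection $\Pi:X'\to\mathcal S^\Z$ such that $\Pi\circ F=\sigma\circ\Pi$.
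\end{defi}

The following is \cite[Theorem 1.2]{DTT}, with an explicit threshold added.

\begin{theorem}\label{thm:main}
Let $\alpha,h,L>0$. There is $\bar\beta>0$ such that, for $0<\beta\le\bar\beta$, there is a set $X'\subset X$ with $F(X')=X'$ on which the sequence of winding numbers defines a semi-conjugacy onto $\Omega=(\Z\setminus\{0\})^\Z$. Every periodic word is realised by a periodic trajectory. One can take $\bar\beta=hL^2(1-\bar\lambda^2)$, where $\bar\lambda\in(\frac12,1)$ is the root of
\[
\pi(1-\lambda)=\arctan(2hL\lambda/\alpha).
\]
\end{theorem}

For instance, $\bar\beta>1/2$ when $\alpha=h=L=1$. As in \cite{DTT}, one deduces a statement on topological entropy, understood here as the supremum over compact invariant sets.

\begin{cor}\label{cor:entropy}
For $0<\beta\le\bar\beta$, the map $F$ has infinite topological entropy.
\end{cor}

The idea is to describe a trajectory by the angular momenta $C_i$ of its arcs. A bounce is determined by the angular momenta before and after it, and two bounces are joined by an arc when they predict the same pericentre. This gives a recurrence
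\begin{equation}\label{eq:rec}
G(C_i,C_{i-1})+G(C_i,C_{i+1})=2\pi s_i,\qquad i\in\Z,
\end{equation}
where $s_i$ is the winding number. The angle $G(a,b)$ tends to $+\infty$ as $a$ decreases to $\sqrt{2\beta}$, and is less than $\pi$ at $a=L\sqrt{2h}$. The Poincar\'e--Miranda theorem then solves \eqref{eq:rec}.

Two ingredients are borrowed. Formula \eqref{eq:Phi} below, and the description of an arc by its angular momentum and pericentre, go back to Boltzmann; see Plum, Takeuchi and Zhao \cite{PTZ}, who compute the billiard map in these variables. The Poincar\'e--Miranda theorem was used to build symbolic dynamics in mechanical billiards by Barutello, De Blasi and Terracini \cite{BDT}, and its version for countable products by Baranzini and Terracini \cite{BT}. In those papers it is applied to the gradient of the Jacobi length with respect to the impact points, so a fixed-ends problem has to be solved first. The recurrence \eqref{eq:rec} makes that step unnecessary.

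Section \ref{sec:arcs} derives \eqref{eq:rec} and the two estimates on $G$, and Section \ref{sec:symb} proves Theorem \ref{thm:main} and Corollary \ref{cor:entropy}. Section \ref{sec:concl} discusses the role of the parameters, including large $\beta$. Appendix \ref{app} recalls the Poincar\'e--Miranda theorem and its proof.

\section{Trajectories with prescribed angular momenta}\label{sec:arcs}

Throughout this section we set
\[
M=L\sqrt{2h}
\]
and assume $2\beta<M^2$. We measure the polar angle from the downward vertical, so that $z=(x,y)=r(\sin\theta,-\cos\theta)$ and the angular momentum is $C=x\dot y-y\dot x=r^2\dot\theta$.

Ignore the wall for a moment. If $C^2>2\beta$ and $c=\sqrt{C^2-2\beta}$, a solution of \eqref{eq:motion} with energy $h$ satisfies $\dot r^2=2h+2\alpha/r-c^2/r^2$. Hence it is defined for all times, and $r$ decreases from $\infty$ to a minimum $r_{\min}>0$ and then increases to $\infty$. On either leg, the signed angle swept between the pericentre and the radius $r$ is
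\begin{equation}\label{eq:Phi}
\Phi(C,r)=\int_{r_{\min}}^{r}\frac{C\,d\rho}{\rho^2\sqrt{2h+2\alpha/\rho-c^2/\rho^2}}
=\frac Cc\arccos\frac{c^2/r-\alpha}{\sqrt{\alpha^2+2hc^2}}.
\end{equation}

We now turn to the reflections. For $v=(v_x,v_y)$, write $\bar v=(v_x,-v_y)$.

\begin{lemma}\label{lem:bounce}
For $a,b\in[-M,M]$ there is a unique state $B(a,b)=(z,v)$ of energy $h$, with $z=(x,-L)$ and $v_y>0$, such that $(z,v)$ has angular momentum $a$ and $(z,\bar v)$ has angular momentum $b$. It depends continuously on $(a,b)$, and
\begin{equation}\label{eq:sym}
x(b,a)=x(-a,-b)=-x(a,b),\qquad z\cdot v<0<z\cdot\bar v.
\end{equation}
\end{lemma}

\begin{proof}
With $r=\sqrt{x^2+L^2}$, the conditions read
\begin{equation}\label{eq:bounce}
Lv_x=\frac{a+b}2,\qquad xv_y=\frac{a-b}2,\qquad v_y=\sqrt{2h-v_x^2+\frac{2\alpha}{r}+\frac{2\beta}{r^2}}.
\end{equation}
The first one determines $v_x$, and $v_x^2\le2h$. By the third one,
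\[
x^2v_y^2=(2h-v_x^2)x^2+2\alpha\Big(r-\frac{L^2}{r}\Big)+2\beta\Big(1-\frac{L^2}{r^2}\Big),
\]
which increases strictly from $0$ to $\infty$ with $|x|$. So $x\mapsto xv_y$ is an odd increasing homeomorphism of $\R$, depending continuously on $v_x^2$. This gives existence, uniqueness, continuity and the symmetries. Finally,
\[
4L^2v_y^2>4M^2-(a+b)^2\ge|a^2-b^2|=4L|xv_x|\,v_y,
\]
because $|a+b|+|a-b|\le2M$. Thus $Lv_y>|xv_x|$, which gives the signs of $z\cdot v=xv_x-Lv_y$ and $z\cdot\bar v=xv_x+Lv_y$.
\end{proof}

\begin{defi}
For $2\beta<a^2\le M^2$ and $|b|\le M$, with $x=x(a,b)$, set
\[
G(a,b)=\arctan(x/L)+\Phi\big(a,\sqrt{x^2+L^2}\big).
\]
\end{defi}

By \eqref{eq:sym}, the solution issuing from $B(a,b)$ starts on its incoming leg, so $G(a,b)$ is the polar angle at which it reaches the pericentre. The function $G$ is continuous, and $G(-a,-b)=-G(a,b)$.

\begin{prop}\label{prop:arc}
Let $2\beta<a^2\le M^2$ and $|b|,|d|\le M$, and suppose that $G(a,b)+G(a,d)=2\pi k$ with $k\in\Z$. Then $B(a,b)\in X$, $F(B(a,b))=B(d,a)$, and the arc between these two bounces has winding number $k$.
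\end{prop}

\begin{proof}
Write $B(a,b)=(z_0,v_0)$ and $B(d,a)=(z_1,v_1)$, and let $(r_j,\theta_j)$ be the polar coordinates of $z_j$, with $|\theta_j|<\pi/2$. Since $x(a,d)=-x(d,a)$, the hypothesis says that
\[
\theta_0+\Phi(a,r_0)+\Phi(a,r_1)=\theta_1+2\pi k.
\]
Let $z(t)$ solve \eqref{eq:motion} with initial state $(z_0,v_0)$. It passes the pericentre and reaches the radius $r_1$ on its outgoing leg at some time $T>0$. By the identity above, $\theta(T)=\theta_1+2\pi k$. Hence $z(T)=z_1$, and closing the arc along $\ell$ gives a loop of index $k$. The velocities $\dot z(T)$ and $\bar v_1$ at $z_1$ have the same energy, the same angular momentum and positive radial components, so they are equal.

It remains to see that $z(t)\in\mathcal P$ for $0<t<T$. Otherwise $y$ attains its minimum over $[0,T]$ at an interior time, at which $y\le-L$ and $\dot y=0$. There $|a|=|y|\,|\dot z|>L\sqrt{2h}=M$, a contradiction.
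\end{proof}

\begin{lemma}\label{lem:est}
The function $G$ has the following properties.
\begin{enumerate}
\item[(i)] $G(a,b)\to+\infty$ as $a\downarrow\sqrt{2\beta}$, uniformly in $b$.
\item[(ii)] If $\beta\le\bar\beta$, then $G(M,b)<\pi$ for every $b\in[-M,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As soon as $c^2=a^2-2\beta\le\alpha L$, the arccosine in \eqref{eq:Phi} is at least $\pi/2$ for all $r\ge L$. Then $G(a,b)>\frac\pi2(a/c-1)$, and $c\to0$.

(ii) Follow the solution through $B(M,b)$ backwards in time, ignoring the wall. By \eqref{eq:bounce} we have $\dot x(0)\ge0$; moreover $\theta$ is increasing and $\theta(0)<\pi/2$. If $\theta$ were positive on all of $(-\infty,0]$, then $x$ would be positive there, and strictly concave because the force is attractive. This is incompatible with $\dot x(0)\ge0$. So $\theta(t)\le0$ for some $t\le0$, and
\[
G(M,b)=\theta(t)+\Phi(M,r(t))<\Phi(M,\infty)=\frac1\lambda\Big(\pi-\arctan\frac{2hL\lambda}{\alpha}\Big),
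\qquad \lambda=\sqrt{1-\frac{\beta}{hL^2}}.
\]
The last expression is strictly decreasing in $\lambda$, greater than $\pi$ at $\lambda=1/2$ and less than $\pi$ at $\lambda=1$. It is therefore at most $\pi$ exactly when $\lambda\ge\bar\lambda$, that is, when $\beta\le\bar\beta$.
\end{proof}

\section{Construction of the symbolic dynamics}\label{sec:symb}

Let $0<\beta\le\bar\beta$. For each $k\ge1$, use Lemma \ref{lem:est}(i) to choose $m_k\in(\sqrt{2\beta},M)$ with $G(m_k,b)>\pi k$ for all $b\in[-M,M]$, and put
\[
I_k=[m_k,M],\qquad I_{-k}=[-M,-m_k].
\]
For $s\in\Omega$, let $\Sigma_s$ be the set of solutions of \eqref{eq:rec} in $\prod_{i\in\Z}I_{s_i}$.

\begin{prop}\label{prop:solve}
The set $\Sigma_s$ is non-empty for every $s\in\Omega$. If $s$ is $n$-periodic, $\Sigma_s$ contains an $n$-periodic sequence.
\end{prop}

\begin{proof}
For $k\ne0$ and any $b\in[-M,M]$, the quantity $G(a,b)-\pi k$ is positive when $a$ is the left endpoint of $I_k$ and negative when $a$ is the right endpoint. For $k\ge1$ this follows from the choice of $m_k$ and Lemma \ref{lem:est}(ii), and for $k\le-1$ from the oddness of $G$. Hence the continuous functions
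\[
f_i(C)=G(C_i,C_{i-1})+G(C_i,C_{i+1})-2\pi s_i
\]
on $\prod_iI_{s_i}$ satisfy the hypothesis of the Poincar\'e--Miranda theorem (Theorem \ref{thm:PM}), and have a common zero. In the periodic case, take the indices in $\Z/n\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
X'=\{B(C_0,C_{-1}) : C\in\Sigma_s,\ s\in\Omega\}.
\]
If $C\in\Sigma_s$, Proposition \ref{prop:arc} shows that the states $B(C_i,C_{i-1})$, $i\in\Z$, form an orbit of $F$ whose $i$-th arc has winding number $s_i$. The shift maps $\Sigma_s$ onto $\Sigma_{\sigma(s)}$. Therefore $F(X')=X'$, and the map $\Pi:X'\to\Omega$ which lists the winding numbers satisfies $\Pi\circ F=\sigma\circ\Pi$. By Proposition \ref{prop:solve}, $\Pi$ is onto and periodic words are realised by periodic orbits.

Each arc of these orbits avoids the origin and meets $\ell$ only at its ends, transversally. By continuous dependence on initial data, $F$ and $F^{-1}$ are continuous on $X'$, and the winding number of the arc leaving a point of $X'$ is a locally constant function of that point. So every coordinate of $\Pi$ is locally constant, and $\Pi$ is continuous.
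\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Let $\Omega_N=\{\pm1,\dots,\pm N\}^\Z$. The pairs $(s,C)$ with $s\in\Omega_N$ and $C\in\Sigma_s$ form a closed subset of the compact space $\Omega_N\times\big(\bigcup_{0<|k|\le N}I_k\big)^\Z$. Its image under $(s,C)\mapsto B(C_0,C_{-1})$ is a compact invariant set, which $\Pi$ maps onto $\Omega_N$. Entropy does not increase on passing to a factor \cite{BS}, so the entropy of $F$ on this set is at least $\log(2N)$, and $N$ is arbitrary.
\end{proof}

\section{Conclusions and final remarks}\label{sec:concl}

The two hypotheses on $\beta$ play separate roles. Its positivity gives Lemma \ref{lem:est}(i): an arc with $C^2$ slightly above $2\beta$ turns many times around the centre. Its smallness gives Lemma \ref{lem:est}(ii), and is there to capture the low winding numbers. The threshold is a relation between $\alpha/(hL)$ and $\beta/(hL^2)$, the two dimensionless parameters identified in \cite{DTT}; we do not claim that it is optimal.

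If one keeps only large positive winding numbers, no smallness is needed. This is analogous to the result of \cite{BT} for two-centre billiards.

\begin{prop}
For all $\alpha,\beta,h,L>0$ there is $k_0\ge1$ such that, on a suitable invariant set, the winding numbers define a semi-conjugacy onto $\{k_0,k_0+1,\dots\}^\Z$. In particular, the conclusion of Corollary \ref{cor:entropy} holds for every $\beta>0$.
\end{prop}

\begin{proof}
Put $C_*=\sqrt{2\beta}$ and replace $[-M,M]$ by $[C_*,M]$, where $M>C_*$ is now a number close to $C_*$. For $a=b=C_*$, system \eqref{eq:bounce} is solved by $x=0$, with $v_y^2=2h+2\alpha/L$, and there $\partial_x(xv_y)=v_y>0$. The implicit function theorem gives a continuous solution $B(a,b)$ for $a,b$ near $C_*$. Local uniqueness gives $x(b,a)=-x(a,b)$, and $z\cdot v<0<z\cdot\bar v$ because $x$ is small.

In the proof of Proposition \ref{prop:arc}, the value of $M$ was used only to exclude an interior minimum of $y$ with $y\le-L$. At such a minimum $L\le r\le\max(r_0,r_1)$ and
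\[
a^2=y^2|\dot z|^2\ge2L^2\big(h+\alpha/r+\beta/r^2\big).
\]
As $M\downarrow C_*$, the left-hand side tends to $2\beta$ and the right-hand side to $2hL^2+2\alpha L+2\beta$, both uniformly. So Proposition \ref{prop:arc} holds once $M$ is fixed close enough to $C_*$. Lemma \ref{lem:est}(i) is unchanged. Choose $k_0\ge1$ with $\pi k_0>\max_bG(M,b)$. The sign conditions in Proposition \ref{prop:solve} then hold for all $k\ge k_0$, and Section \ref{sec:symb} applies to this alphabet.
\end{proof}

The argument does not address the injectivity of $\Pi$, nor the measure of $X'$ and the related questions on ergodicity discussed in \cite{DTT}.

\appendix

\section{The Poincar\'e--Miranda theorem}\label{app}

The finite-dimensional case of the following known result is in \cite{Miranda}. We recall its standard deduction from the Schauder--Tychonoff theorem \cite{Tychonoff}: \emph{a continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.}

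\begin{theorem}\label{thm:PM}
Let $Q=\prod_i[l_i,u_i]$ be a finite or countable product of compact intervals, with the product topology. Let $f_i:Q\to\R$ be continuous functions with $f_i(C)>0$ whenever $C_i=l_i$ and $f_i(C)<0$ whenever $C_i=u_i$. Then the $f_i$ have a common zero.
\end{theorem}

\begin{proof}
Let $T_i(C)$ be the point of $[l_i,u_i]$ nearest to $C_i+f_i(C)$. The map $T=(T_i)_i:Q\to Q$ is continuous, so it has a fixed point $C$. If $f_i(C)>0$, then $T_i(C)=C_i$ forces $C_i=u_i$, and if $f_i(C)<0$ it forces $C_i=l_i$. Both contradict the hypothesis.
\end{proof}

\end{document}
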